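# Computable type is Π¹₁-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact space has *computable type* if all its semicomputable copies are computable. Closed manifolds have computable type, and for finite simplicial complexes the property has a decidable topological characterization. We show that the general problem is Π¹₁-complete, already for computable one-dimensional continua in ℝ³. The property that every semicomputable copy contains a computable point is also Π¹₁-complete. Thus neither property has a criterion logically simpler than its definition. We also construct a computable continuum that has computable type but not strong computable type.

## 1. Introduction

A compact set is *semicomputable* if its finite covers by rational open balls can be enumerated. In ℝᵐ these are exactly the compact zero sets of computable functions. The set is *computable* if the rational open balls meeting it can also be enumerated.

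Iljazović [8] begins with two questions: when is the zero set of a computable function computable, and when does it contain a computable point? Their topological forms concern the following properties of a compact metrizable space X.

- X has **computable type** if every semicomputable homeomorphic copy of X is computable.
- X **forces computable points** if every semicomputable copy of X contains a computable point.

Copies are taken in the Hilbert cube Q. Allowing all computable metric spaces gives the same notions [2, §3].

**Previous results.** Miller [13] proved that spheres in Euclidean space are computable whenever they are semicomputable. Iljazović [8] proved that all closed manifolds have computable type. The strongest general results are due to Amir and Hoyrup.

- A finite simplicial complex has computable type if and only if, for some ε>0, it has the *ε-surjection property*: every continuous self-map within ε of the identity is onto [1]. This is decidable for finite complexes [3].
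- *Strong computable type* means computable type relative to every oracle. It is characterized by minimality for a property of low descriptive complexity, and it implies the ε-surjection property for some ε [2].

A space without semicomputable copies has computable type vacuously. All the nonvacuous examples surveyed in [2] have strong computable type. To my knowledge, it was unknown whether the two notions differ for spaces with a semicomputable copy.

As for computable points, Specker [15] gave a nonempty semicomputable set without any, and Kihara [10] gave a contractible planar one. In the other direction, a single point with a Euclidean neighbourhood forces computable points [9]. See [4] for recent work on both questions.

**New results.** We determine the exact complexity of both classification problems. Let S⊆ℕ be any Π¹₁ set.

**Theorem A.** Uniformly in n, one can construct a computable one-dimensional continuum Xₙ⊆[0,1]³ and a semicomputable, noncomputable set X′ₙ⊆[0,1]³ such that:

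- if n∈S, then Xₙ has computable type;
- if n∉S, then Xₙ is homeomorphic to X′ₙ.

**Theorem B.** Uniformly in n, one can construct a computable compact set Yₙ⊆[0,1]⁵ and a semicomputable set Y′ₙ⊆[0,1]⁵ without computable points such that:

- if n∈S, then Yₙ forces computable points;
- if n∉S, then Yₙ is homeomorphic to Y′ₙ.

**Corollary.** The indices of computable compact sets with computable type form a Π¹₁-complete set. So do the indices of those that force computable points.

*Proof.* The theorems give hardness. For the upper bound, let (Fᵢ) list the semicomputable subsets of Q. Computable type says: for every i and every continuous map Q→Q that sends X bijectively onto Fᵢ, the set Fᵢ is computable. This is a universal function quantifier followed by an arithmetical condition. The second property has the same form. ∎

In particular, no arithmetical, hyperarithmetical or Σ¹₁ condition characterizes either property.

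**Theorem C.**

1. There is a computable one-dimensional continuum in ℝ³ that has computable type, but does not have computable type relative to any oracle computing ∅″. It fails the ε-surjection property for every ε>0.
2. There is a computable one-dimensional continuum in ℝ³ without computable type, all of whose semicomputable images under hyperarithmetical embeddings are computable.

**Idea of the proof.** The continuum is a bouquet of loop-like continua. The k-th loop has a shape determined by a linear order. It also carries infinitely many layers of markings, which can be read in any semicomputable copy. The first h(k) layers are erased, and h(k)=∞ infinitely often.

For a suitable h, we can find a loop of the k-th shape in any semicomputable copy, even when all its markings are erased. If the shapes are distinct, this finds every loop, and the copy is computable. If the shapes coincide, the unmarked loops absorb a noncomputable family of extra loops.

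**Sources of ideas.** Theorem A is analogous to the Π¹₁-completeness of computable categoricity [5]. The use of labels to make a copy follow a construction comes from that subject [5, 16], although we use none of its theorems. Reading c.e. information from the cohomology of solenoids follows [12]. Certifying balls by essential maps is in the spirit of [13, 2]. Lemma 3 is a standard variant of Harrison's construction [6].

## 2. Preliminaries

Write 𝕋 for the unit circle in ℂ, and ℕ̄=ℕ∪{∞} for the one-point compactification of ℕ. We regard countable products of bounded intervals and discs as subsets of Q. A *polynomial* depends on finitely many coordinates of Q and has coefficients in ℚ, or in ℚ[i] if it is called complex.

We use the following standard facts, which hold uniformly in indices (see [2]).

- A subset of Q is semicomputable exactly when its complement is effectively open.
- For semicomputable F and computable real-valued φ, the conditions "F=∅" and "φ>0 on F" are c.e.
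- Computable maps preserve computability and semicomputability of compact sets.
- A computable injection on a semicomputable set has a computable inverse.

We also use three theorems about a compact metric space F [7].

- If F is a countable union of closed sets of dimension ≤d, then dim F≤d.
- If F maps continuously to a metric space of dimension ≤d, with fibres of dimension ≤d′, then dim F≤d+d′.
- If dim F≤d, then embeddings are dense in C(F,ℝ^{2d+1}).

**Lemma 1.** Let A⊆Q be compact and let v:A→𝕋 be continuous, but not necessarily computable. For semicomputable F⊆A, the conditions "v has a continuous p-th root on F" and "v has a continuous logarithm on F" are c.e. in p and an index of F.

*Proof.* Fix a complex polynomial v′ with |v′−v|<1/4 on A. A root exists exactly when some complex polynomial q satisfies |qᵖ−v′|<1/2 on F. Necessity follows from Stone–Weierstrass. For sufficiency, |qᵖ/v−1|<1, so qᵖ/v has a continuous logarithm. For the second condition, replace qᵖ by exp q. ∎

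**Lemma 2.** From a semicomputable F⊆Q with dim F≤d, one can compute a map Ψ:Q→[0,1]^{2d+1} that is injective on F. The set Ψ(F) is computable, or contains a computable point, exactly when F does.

*Proof.* Search successively for polynomial maps Ψᵢ:Q→ℝ^{2d+1} and rationals εᵢ>0 such that:

- εᵢ₊₁≤εᵢ/2, and |Ψᵢ₊₁−Ψᵢ|<εᵢ/2 on Q;
- |Ψᵢ(x)−Ψᵢ(y)|>2εᵢ whenever x,y∈F are at distance at least 2⁻ⁱ.

These conditions are c.e. Each search succeeds, by density of embeddings and the theorems of Tietze and Stone–Weierstrass. The limit is within εᵢ of Ψᵢ, so it is computable and injective on F. Rescale it into the cube. The last assertion holds because the inverse is computable. ∎

Call a linear order on ℕ *admissible* if it has a least element and every n has an immediate successor n⁺. Computability of an admissible order includes computability of these data.

**Lemma 3.** Uniformly in n, there is a computable admissible order L that is well-ordered if n∈S and satisfies L+L≅L if n∉S.

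*Proof.* The Kleene–Brouwer construction gives a computable linear order A that is well-ordered exactly when n∈S [14]. Adjoin a least element to A. Let L=ω^A be the set of finitely supported functions A→ℕ, compared at the greatest point where they differ. The successor operation adds 1 at min A, so L is admissible. It is well-ordered if A is.

Otherwise write A=A′+A″, where A′ is the maximal well-ordered initial segment. Then A″ is nonempty and has no least element. The order ω^{A″} has a least element and no greatest. It is dense: if f<g last differ at a, add 1 to f at a point of A″ below a. Thus it is isomorphic to ℚ∩[0,1), and hence to two consecutive copies of itself. Since L is a sum of copies of ω^{A′} indexed by ω^{A″}, we get L+L≅L. ∎

## 3. A selection lemma

Roughly, the next lemma concerns problems P_k that can be solved from any finite upper bound on h(k). It says that almost all of them can then be solved outright, including those with h(k)=∞.

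**Lemma 4.** There is a function h:ℕ→ℕ̄ such that the relation h(k)>m is c.e., h(k)=∞ for infinitely many k, and the following holds.

Let P_k⊆ℕ^ℕ be uniformly Π⁰₂ classes, and let T_{k,m} be uniformly c.e. sets of finite strings. Assume:

(∗) Whenever h(k)<∞, there is a nonempty G_k⊆P_k such that, for every m≥h(k), T_{k,m} is the set of finite initial segments of members of G_k.

Then there are k₀ and a uniformly computable sequence g_k∈P_k, for k≥k₀.

*Proof.* Effectively list all pairs of families (Pᵉ,Tᵉ), whether or not they satisfy (∗). Present Pᵉ_k by c.e. sets of strings Wᵉ_{k,m}, closed under extension, so that g∈Pᵉ_k exactly when g has an initial segment in Wᵉ_{k,m} for every m.

Define partial computable strings τᵉ_{k,m} as follows. The string τᵉ_{k,0} is empty and takes no steps to compute. The string τᵉ_{k,m+1} is the first proper extension of τᵉ_{k,m} found in Wᵉ_{k,m}∩Tᵉ_{k,m+1}.

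Identify the numbers k computably with all triples (n_k,I_k,s_k), where n_k,s_k∈ℕ and I_k⊆{0,…,n_k−1}. Call e *total* if τᵉ_{k,m} is defined for all m and all k with e∈I_k. This is a Π⁰₂ condition that does not mention h. So there is a decidable relation "e flashes at time t" such that e is total exactly when it flashes infinitely often.

Call k *right* if s_k is the least s such that no e<n_k outside I_k flashes at a time ≥s. Otherwise call k *wrong*. Being wrong is c.e.: either such an e flashes at a time ≥s_k, or s_k>0 and none flashes at time s_k−1. Let t_k be the time at which k is enumerated as wrong, with t_k=∞ if k is right. Put

h(k) = sup { m : for some finite t with m≤t≤t_k, all τᵉ_{k,m} with e∈I_k are computed within t steps }.

The relation h(k)>m is c.e. Moreover:

(i) τᵉ_{k,m} is defined for all e∈I_k and all finite m≤h(k).

(ii) If k is wrong, then h(k) is finite and can be computed from k.

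For each n, let I be the set of total e<n. Some triple k=(n,I,s) is right, and it has h(k)=∞. Thus h(k)=∞ infinitely often.

Now let e index families satisfying (∗), and drop the superscript e. We claim that e is total. Let e∈I_k. If h(k)=∞, all τ_{k,m} are defined by (i).

If m=h(k) is finite, then τ_{k,m} is defined and belongs to T_{k,m}. (For m=0, use G_k≠∅.) By (∗), it extends to some g∈G_k. All sufficiently long initial segments of g lie in W_{k,m}∩T_{k,m+1}, so τ_{k,m+1} is defined. Repeating this argument shows that all later strings are defined. This proves the claim.

Hence e flashes infinitely often, and every right k with n_k>e has e∈I_k. Only finitely many right k have n_k≤e, since n_k and I_k determine s_k. So for all large k, either e∈I_k or k is wrong.

If e∈I_k, let g_k=⋃_m τ_{k,m}, which belongs to P_k. Otherwise compute h(k) by (ii). Build g_k by successive proper extensions within T_{k,h(k)}, meeting W_{k,0},W_{k,1},… in turn. Each search succeeds by (∗). ∎

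Fix this function h for the rest of the paper.

## 4. Locating blocks

### Systems

For an admissible order L, let Z(L)⊆2^ℕ be the space of its nonempty initial segments. The *principal* segments, those with a greatest element, are dense. If L is computable, then Z(L) is computable and emptiness of its clopen subsets is decidable.

Given admissible orders (L_k), put Z_k=Z(L_k) and Z_∞={∞}. These sets are the *blocks*. Let Z be the one-point compactification of ⊔_{k∈ℕ}Z_k. We place it in 2^ℕ by prefixing Z_k with 0ᵏ1 and taking ∞=000….

A *system* consists of the orders L_k and continuous functions u_ℓ:Z→[0,1], for ℓ∈ℕ. We call ℓ a *label* and write N_ℓ for the zero set of u_ℓ. The system is *effective* if the orders and functions are uniformly computable.

An infinite J⊆ℕ determines a *subsystem*, consisting of the blocks indexed by J∪{∞}. An *isomorphism* of subsystems is a bijection of their index sets, together with isomorphisms of the corresponding orders, such that the induced homeomorphism preserves every N_ℓ.

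**The main system of L.** Let L be computable and admissible. Let L_k be the sum of k+1 copies of L, with domain identified with ℕ. Identify labels with triples (k,m,E), where E is either a clopen subset of Z_k or the set Z∖Z_k. Choose uniformly computable reals ε_{k,m}∈[0,1] that are positive exactly when h(k)>m, and put

u_{k,m,E} = max(1−χ_E, ε_{k,m}).

This system is effective, and

N_{k,m,E}=E if m≥h(k), and N_{k,m,E}=∅ otherwise.  (1)

If L is well-ordered, **the blocks are pairwise nonhomeomorphic**. Indeed, Z(L) is then countably infinite and compact, so its last nonempty Cantor–Bendixson derivative has some finite size d≥1. The block Z_k consists of k+1 disjoint clopen copies of Z(L), so its corresponding number is (k+1)d.

**Enlargements.** Given further admissible orders (L′ᵢ), put L_k at index 2k and L′ᵢ at index 2i+1. Define u_{k,m,E} by the same formula, with the block at index 2k in place of Z_k. In particular, the complement of that block includes all odd blocks.

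Call an index *marked* if it is 2k with h(k)<∞. By (1), N_{k,m,E} contains ∞ and all unmarked blocks if E is the complement and m≥h(k). Otherwise it misses them all. This gives:

**Observation 5.** Suppose that J contains all marked indices, and that there is a bijection, preserving order types, from the unmarked indices in J onto {k : h(k)=∞}. Then the subsystem J of the enlargement is isomorphic to the main system.

### Realizations

A *realization* of a system is a compact metrizable space K with continuous maps

η:K→[0,2], κ:{η>0}→ℕ̄, ζ:{η>1}→Z, w:{η>1}→𝕋,

such that ζ(x)∈Z_{κ(x)} and the following hold.

- **(R1)** Each set {η≥0.3, κ=k} is connected. Each set {η≥1.3, ζ=z} is connected and contains a point with η=2.
- **(R2)** Let p_ℓ be the ℓ-th prime. The map w has a continuous p_ℓ-th root on {η>1, ζ∉N_ℓ}. It has none on {η=2, ζ=z} if z∈N_ℓ.

The maps need not be computable. Hence every homeomorphic copy of a realization is a realization.

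**Proposition 6.** Let L be well-ordered, and let K⊆Q be a semicomputable realization of its main system. Then there is a computable sequence of polynomials q_k, k∈ℕ, such that

q_k>0 on {η≥0.3, κ=k} and q_k<0 on {η≥0.3, κ≠k}.

*Proof.* **Step 1: codes.** Fix a polynomial η′ with |η′−η|<0.1 on K. Put

A₀=K∩{η′≥0.2}, A₁=K∩{η′≥1.2}.

Then {η≥j+0.3}⊆A_j⊆{η>j} for j=0,1. A *code* is a polynomial with no zero on A₁. A *block code* is a polynomial with no zero on A₀. Both notions are c.e.

A code c has constant sign on each connected set {η≥1.3, ζ=z}. Let [c]⊆Z be the set of z for which the sign is positive. The sets [c] and [−c] are complementary and compact, hence clopen. By Stone–Weierstrass on A₁, every clopen subset of Z is of the form [c].

Likewise, a block code c has constant sign on each {η≥0.3, κ=k}, so [c] is a union of blocks. Every Z_k with k finite has a block code. It suffices to compute block codes q_k with [q_k]=Z_k.

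For a code c, the semicomputable set F_c=K∩{η′≥1.4, c≥0} satisfies

{η=2, ζ∈[c]} ⊆ F_c ⊆ {η≥1.3, ζ∈[c]}.

Therefore the following relations are c.e.:

[c₁]∩…∩[cₙ]=∅, and [c]∩N_ℓ=∅.  (2)

The first says that the corresponding sets F_c have empty intersection. By (R2), the second says that w has a continuous p_ℓ-th root on F_c, and Lemma 1 applies.

**Step 2: the classes P_k.** Let P_k consist of the pairs (q,f), where q is a block code and f maps codes to clopen subsets of Z_k, such that:

- (a) f(−c)=Z_k∖f(c), and [c₁]∩…∩[cₙ]=∅ implies f(c₁)∩…∩f(cₙ)=∅;
- (b) every clopen subset of Z_k is a value of f;
- (c) f(q)=Z_k, and f(c)=∅ implies [c]∩[q]=∅;
- (d) f(c)∈{∅,Z_k} for every block code c.

Fix a computable list c⁰,c¹,… of all codes, without repetitions. Regard (q,f) as the sequence (q,f(c⁰),f(c¹),…), using computable bijective numberings of the block codes and of the clopen subsets of Z_k. By (2), the classes P_k are uniformly Π⁰₂.

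We claim that (q,f)∈P_k implies [q]=Z_k. Let z∈Z_k. By (a), the sets [c] with z∈f(c) have the finite intersection property and include one of each complementary pair of clopen sets. They therefore meet in a single point ι(z), and ι⁻¹([c])=f(c). Thus ι:Z_k→Z is continuous. It is injective by (b).

By (c), its image lies in [q], and every clopen set missing the image misses [q]. So the image equals [q]. By (d), the image meets only one block, since block codes separate any two blocks. As [q] is a union of blocks, it is a single block homeomorphic to Z_k. The blocks are pairwise nonhomeomorphic, so [q]=Z_k.

**Step 3: selection.** Let T_{k,m} contain the empty string and all strings (q,E₀,…,E_{n−1}) such that q is a block code, the Eᵢ are clopen subsets of Z_k, and

[−q]∩N_{k,m,Z_k}=∅, [q]∩N_{k,m,Z∖Z_k}=∅,

[−cⁱ]∩N_{k,m,Eᵢ}=∅, [cⁱ]∩N_{k,m,Z_k∖Eᵢ}=∅ for i<n.

These sets are uniformly c.e. by (2). If m≥h(k), then by (1) the conditions say exactly that [q]=Z_k and Eᵢ=[cⁱ]∩Z_k.

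So let G_k consist of the pairs (q,f) where q is a block code for Z_k and f(c)=[c]∩Z_k. This is a nonempty subset of P_k, and (∗) holds. Lemma 4 computes a member of P_k for every large k. By Step 2, its first entry is a block code for Z_k. The finitely many remaining q_k can be built into the algorithm. ∎

## 5. Proof of Theorem A

We first realize an arbitrary system by a one-dimensional continuum.

### Hairpins

Define

Σ={σ=(w,w₀,w₁,…)∈𝕋×𝕋^ℕ : w_ℓ^{p_ℓ}=w for all ℓ},

γ(s)=(e^{2πis}, e^{2πis/p₀}, e^{2πis/p₁},…).

By the Chinese remainder theorem, γ([s,∞)) is dense in Σ for every s. Thus Σ is a computable continuum. So is

M={(t,σ)∈[−1,1]×Σ : t=0 or σ=γ(1/|t|)},

which consists of two rays accumulating on {0}×Σ. The set M∩{|t|≤0.7} is also connected.

Fix a system. Put δ_k=2^{−k−2} and δ_∞=0. For a possibly empty initial segment I of L_k, let

x_k(I)=δ_k(−1+∑_{n∈I}2⁻ⁿ).

This increases strictly with I, from −δ_k to δ_k. For z∈Z_k, let z⁻={n : n⁺∈z}. This is z with its greatest element removed, if there is one. Put

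a(z)=x_k(z⁻), b(z)=x_k(z), a(∞)=b(∞)=0.

Then a(z)<b(z) exactly when z is principal, and z⊊z′ implies b(z)≤a(z′).

The intervals [a(z),b(z)], for z∈Z_k, cover [−δ_k,δ_k]. To see this, write Iₙ for the set of strict predecessors of n in L_k. Given x, take z={n : x_k(Iₙ)≤x}. Then z⁻=⋃_{n∈z}Iₙ and z=⋂_{n∉z}Iₙ, where an empty intersection means L_k. Hence a(z)≤x≤b(z).

For k∈ℕ̄, z∈Z_k and (t,σ)∈M, define

H(z,t,σ)=(1−|t|)·(1, δ_k−b(z), w, u₀(z)w₀, u₁(z)w₁,…).

This map is continuous on Z×M and vanishes when |t|=1. Write r=1−|t| for its first coordinate. We need three properties.

**(H1)** Let z,z′ be in the same block and |t|<1. Then H(z,t,σ)=H(z′,t′,σ′) exactly when z=z′, |t|=|t′|, w=w′, and w_ℓ=w′_ℓ for all ℓ with z∉N_ℓ. This is immediate from the definition.

**(H2)** Where r>0 and z∉N_ℓ, dividing the coordinate r·u_ℓ(z)w_ℓ by its modulus gives a continuous p_ℓ-th root of w. If z∈N_ℓ, there is no such root on H({z}×{0}×Σ).

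Indeed, a root would pull back to a continuous function ρ on Σ that does not depend on w_ℓ. But ρ/w_ℓ takes values in the p_ℓ-th roots of unity, so it is constant on the connected space Σ. This is a contradiction.

**(H3)** The set Γ_k=H(Z_k×M) is a continuum of dimension at most one.

It is a union of continua through 0. For the dimension, H({z}×{0}×Σ) maps to 𝕋 by w with zero-dimensional fibres, so it has dimension at most one. Now Γ_k∩{r≥1/n} maps continuously to the zero-dimensional space Z_k. Each fibre is a union of one of the preceding sets and countably many arcs. The dimension theorems of §2 give the claim.

### The continuum

Define a continuous map Φ on the compact space (Z×M)⊔(ℕ̄×[−1,1]) by

Φ(z,t,σ) = ( exp(πi[(1−t)a(z)+(1+t)b(z)]), 1, δ_k, H(z,t,σ) ) for z∈Z_k,

Φ(k,t) = ( exp(2πi[½+(½−δ_k)t]), |t|, δ_k|t|, 0 ).

Let X be its image and θ:X→𝕋 the first coordinate. The *loop* R_k is the image of (Z_k×M)⊔({k}×[−1,1]). Distinct loops meet only at o=Φ(k,0). The loops with k finite have dense union. For infinite J⊆ℕ, put X_J=⋃_{k∈J∪{∞}}R_k.

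**Lemma 7.**

1. The map θ has no continuous logarithm on R_k. For finite k, it omits a value on every proper closed subset of R_k.
2. X is a one-dimensional continuum and a realization of the system.
3. The homeomorphism type of X_J depends only on the isomorphism type of the subsystem J.
4. If the system is effective, then X is computable, and X_J is semicomputable for co-c.e. J, both uniformly. If moreover X_J is computable, then J is c.e.

*Proof.* (1) We examine the fibre of θ|R_k over e^{2πix}.

- If δ_k<x<1−δ_k, it is one point.
- If a(z)<x<b(z) for some z∈Z_k, then x determines z and t. The fibre is one point if t≠0, and an image of Σ if t=0.
- For any other x∈[−δ_k,δ_k], it consists of the point (e^{2πix},1,δ_k,0) and the continua Φ({z}×M) with a(z)=b(z)=x. Each of these continua contains that point.

So all fibres are nonempty and connected. A continuous logarithm would be constant on the fibres and would descend to a continuous logarithm on 𝕋, which is impossible.

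For finite k, the one-point fibres have dense union in R_k, because principal segments are dense in Z_k. A proper closed subset therefore misses a whole fibre.

(2) Let η be the second coordinate plus r. Thus η(Φ(k,t))=|t| and η(Φ(z,t,σ))=2−|t|. Let κ, ζ and w be induced by the parameters k, z and w. They are well defined on the required open sets by the definition of Φ and (H1). They are continuous because Φ is a quotient map.

Since θ|R_k is a closed surjection with connected fibres, preimages of connected sets are connected. So R_k is connected, and hence so is X. The set R_k∩{η≥0.3} is connected because it is the preimage of an arc. The set {η≥1.3, ζ=z} is an image of M∩{|t|≤0.7}. This proves (R1), and (H2) gives (R2).

The argument for (H3) shows that each R_k∩{r≥1/n} has dimension at most one. The set R_k∩{r=0} lies in a circle. By the countable sum theorem, dim X≤1.

(3) We list the identifications made by Φ.

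- Below height η=1, only the points (k,0) are identified.
- At height 1 in a loop of finite index k, the points (k,1), (k,−1), (z,−1,σ) and (z,1,σ) correspond respectively to the segments ∅, L_k, z⁻ and z. Two such points are identified exactly when their segments agree. In R_∞, all points at height 1 are identified.
- Above height 1, the identifications are those in (H1), with the extra requirement t=t′ when z is principal.

An isomorphism of subsystems induces a homeomorphism of parameter spaces that preserves these identifications. It therefore induces a homeomorphism of the quotients.

(4) The functions a and b are uniformly computable on the blocks and bounded by δ_k on Z_k, so Φ is computable. Its domain is computable, and the part used for X_J is semicomputable when J is co-c.e.

Finally, j∈J exactly when X_J meets the effectively open set defined by (3/4)δ_j y₂<y₃<(3/2)δ_j y₂, where y₂ and y₃ are the second and third coordinates. ∎

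### Completing the proof

Given n, take L from Lemma 3, and let X be the continuum of its main system. Let X′ be the set X_J for the enlargement with all L′ᵢ=L, where

J={2k : k∈ℕ}∪{2i+1 : i∉∅′}.

By Lemma 7, X is computable, and X′ is semicomputable but not computable.

**Suppose n∉S.** All the orders involved are isomorphic to L, and h(k)=∞ infinitely often. Observation 5 and Lemma 7(3) give X≅X′.

**Suppose n∈S.** Let K⊆Q be a semicomputable copy of X, and transport all the notation to K. Take q_k from Proposition 6 and a polynomial η′ within 0.1 of η on K. The sets

K_k=K∖{η′>0.4 and q_k<0}

are uniformly semicomputable, and R_k⊆K_k⊆R_k∪{η≤1/2}. We claim that, for every rational open ball B,

B meets R_k ⇔ θ has a continuous logarithm on K_k∖B.  (3)

If B misses R_k, there is no logarithm, by Lemma 7(1). Suppose B meets R_k. Then K_k∖B is covered by the two closed sets

R_k∖B and {η≤1/2}∖(R_k∖{o}).

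On the first, θ omits a value by Lemma 7(1). On the second, it omits 1. So it has a continuous logarithm on each. The sets share at most the point o, so the logarithms can be chosen to agree. This proves (3).

By Lemma 1, condition (3) is c.e. in B and k. Since the loops of finite index have dense union, the balls meeting K can be enumerated. Hence K is computable.

Applying Lemma 2 to X and X′ gives Xₙ and X′ₙ in [0,1]³. ∎

## 6. Proof of Theorem B

For a Cantor set C⊆(0,1), consider the grid (C×[0,1])∪([0,1]×C), a standard example in this context (compare [11]). It is a one-dimensional continuum. All such grids are homeomorphic, because a homeomorphism of [0,1] carries any one such Cantor set onto any other.

Let D be a computable grid. Let D* be the grid of a nonempty semicomputable C⊆(0,1) without computable points [15]. This C is a Cantor set, since an interval or an isolated point would supply a computable point. The grid D* is semicomputable and has no computable points.

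A *base* for a subsystem J is a family (D_j)_{j∈J} of disjoint copies of D in [0,1]², converging to a point y_∞ that lies in none of them. Put D_∞={y_∞} and

Y = ⋃_{j∈J∪{∞}} D_j×Γ_j.  (4)

By (H3), dim Y≤2. The space Y is a quotient of the compact space ⋃_j D_j×Z_j×M. By (H1), its homeomorphism type depends only on the isomorphism type of the subsystem. It does not depend on the base, since any homeomorphisms between corresponding grids extend continuously to the limit points.

Given n, take L from Lemma 3. From now on Y denotes the space (4) for the main system and the base D_k=4^{−k−1}((1,1)+D), with y_∞=0. It is computable. With η=1+r and the evident maps κ, ζ and w, it is a realization: (R1) holds because the D_k, the Γ_k and M∩{|t|≤0.7} are connected, and (R2) follows from (H2).

### The case n∈S

Let K be a semicomputable copy of Y. Since η≥1 everywhere, Proposition 6 shows that the semicomputable set

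K∩{q_k≤0 for all k∈ℕ}

is the copy of D_∞×Γ_∞. Its open subset {0<r<1} is homeomorphic to ℝ.

By [9, Theorem 5.2], a point of a semicomputable set with a neighbourhood homeomorphic to ℝᵈ, d≥1, has a computable compact neighbourhood in that set. Nonempty computable compact sets contain computable points. Hence K contains one.

### A set without computable points

Let V be the c.e. tree of all initial segments of the binary strings ∅′_s↾s, where (∅′_s) is a computable enumeration of the halting set. For each i, the string ∅′↾i belongs to V, and all but finitely many members of V extend it. So ∅′ is the only infinite path. List V computably as ν₀,ν₁,…, without repetitions and with each string after its proper initial segments.

Write D* as a decreasing computable intersection of sets D*[s]⊆[0,1]², each a finite union of nondegenerate closed rational rectangles. For a rational square U, let D*(U) and D*(U,s) be the images of D* and D*[s] under the natural similarity [0,1]²→U.

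Assign the square [0,1]² to the empty string. At step s, the string ν_s already has a square U. Choose three disjoint closed rational squares of side less than 2⁻ˢ inside D*(U,s). Assign two of them to the strings ν_s0 and ν_s1.

Number the initial square 1. At step s, number the two squares assigned to strings 4s+3 and 4s+5, and number the third square 2s. Let D′_j=D*(U), where U is square number j. Let J contain all even numbers, together with the numbers of the squares assigned to strings outside V. Then J is co-c.e.

The squares along the path ∅′ shrink to a point y′_∞. This point computes ∅′, because squares assigned to sibling strings are disjoint. The squares numbered by J are pairwise disjoint and miss y′_∞. For each i, almost all of them lie in the square of ∅′↾i. Thus (D′_j)_{j∈J} is a base with limit y′_∞.

Let Y′ be the space (4) for this base and the subsystem J of the enlargement with all L′ᵢ=L. From now on the Γ_j refer to this enlargement. The set Y′ has no computable point, because none of its planar coordinates is computable. If n∉S, Observation 5 gives Y′≅Y.

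It remains to show that Y′ is semicomputable. Call a string *live at s* if it has a square before step s and is not among ν₀,…,ν_{s−1}. The squares of live strings are disjoint. Let B_s be the union of D*(U,s) over these squares U. The sets B_s decrease. Each B_s contains y′_∞ and every square with number greater than 4s+1.

Suppose y lies in every B_s, and follow the live string whose square contains y. Either it stabilizes at a string outside V, or it grows along the path ∅′. Consequently

⋂_s B_s ⊆ {y′_∞} ∪ ⋃_{j∈J, j odd} D′_j.  (5)

Also, Γ_∞⊆Γ_j for every odd j. Indeed, the full initial segment z∈Z_j has b(z)=δ_j and u_ℓ(z)=u_ℓ(∞) for all ℓ, so H(z,t,σ)=H(∞,t,σ).

We claim that

Y′ = ⋂_s [ ⋃_{j∈J, j≤4s+1}(D′_j×Γ_j) ∪ ( B_s × ⋃_{4s+1<j≤∞}Γ_j ) ].

The inclusion from left to right follows from the stated properties of B_s. Conversely, take a point on the right that belongs to no D′_j×Γ_j with j∈J. It lies in (⋂_s B_s)×Γ_∞, by continuity of H. By (5) and the inclusions Γ_∞⊆Γ_j for odd j, it belongs to Y′.

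The sets in square brackets are uniformly semicomputable, so Y′ is semicomputable. Applying Lemma 2 to Y and Y′ gives Yₙ and Y′ₙ in [0,1]⁵. ∎

## 7. Proof of Theorem C

(1) Take L=ω. By §5, the continuum X of its main system is computable and has computable type. By Lemma 2 it has a computable copy in ℝ³.

Let O compute ∅″. Then O computes the increasing list k₀,k₁,… of {k : h(k)=∞}. Form the O-effective enlargement with L′_{⟨i,s⟩}=L_{kᵢ}. Let sᵢ=0 if i∉O′, and otherwise let sᵢ≥1 be the stage at which i enters O′. Put

J={2k : h(k)<∞}∪{2⟨i,sᵢ⟩+1 : i∈ℕ}.

This set is co-c.e. in O but not c.e. in O. Observation 5 and Lemma 7(3) give X_J≅X. By Lemma 7(4) relative to O, the copy X_J is O-semicomputable but not O-computable.

Next suppose h(k)=∞. By (1), each N_ℓ contains all or none of Z_k∪{∞}. On the parameter space of X, replace each z∈Z_k by ∞, replace (k,t) by (∞,t), and fix everything else. This continuous map respects the identifications listed in Lemma 7(3). It therefore induces a retraction of X onto the proper subset X∖(R_k∖{o}).

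By uniform continuity of Φ, these retractions converge uniformly to the identity as k→∞ with h(k)=∞. So X fails the ε-surjection property for every ε>0.

(2) Take S to be Π¹₁-complete in Theorem A. Let S′ consist of those n for which every semicomputable image of Xₙ under an embedding with a hyperarithmetical code is computable. By Kleene's theorem, universal quantification over hyperarithmetical functions preserves the class Σ¹₁ [14]. So S′ is Σ¹₁. It contains S, which is not Σ¹₁. Any Xₙ with n∈S′∖S has the required properties. ∎

The construction does not determine the complexity of computable type for planar compacta or for absolute neighbourhood retracts.

## References

1. D. E. Amir, M. Hoyrup, *Computability of finite simplicial complexes*, ICALP 2022; arXiv:2202.04945.
2. D. E. Amir, M. Hoyrup, *Strong computable type*, Computability 12 (2023); arXiv:2210.08309.
3. D. E. Amir, M. Hoyrup, *The surjection property and computable type*, Topology Appl. (2024); arXiv:2306.14542.
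4. V. Čačić, M. Čelar, M. Horvat, Z. Iljazović, *Computable approximations of semicomputable graphs*, Log. Methods Comput. Sci. 22(1:28) (2026).
5. R. Downey, A. Kach, S. Lempp, A. Lewis-Pye, A. Montalbán, D. Turetsky, *The complexity of computable categoricity*, Adv. Math. 268 (2015).
6. J. Harrison, *Recursive pseudo-well-orderings*, Trans. Amer. Math. Soc. 131 (1968).
7. W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton University Press, 1941.
8. Z. Iljazović, *Compact manifolds with computable boundaries*, Log. Methods Comput. Sci. 9(4:19) (2013).
9. Z. Iljazović, L. Validžić, *Computable neighbourhoods of points in semicomputable manifolds*, Ann. Pure Appl. Logic 168 (2017).
10. T. Kihara, *Incomputability of simply connected planar continua*, Computability 1 (2012).
11. S. Le Roux, M. Ziegler, *Singular coverings and non-uniform notions of closed set computability*, Math. Log. Q. 54 (2008).
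12. M. Lupini, A. Melnikov, A. Nies, *Computable topological abelian groups*, J. Algebra 615 (2023); arXiv:2105.12897.
13. J. S. Miller, *Effectiveness for embedded spheres and balls*, Electron. Notes Theor. Comput. Sci. 66 (2002).
14. G. E. Sacks, *Higher Recursion Theory*, Springer, 1990.
15. E. Specker, *Der Satz vom Maximum in der rekursiven Analysis*, in *Constructivity in Mathematics*, North-Holland, 1959.
16. D. Turetsky, *Coding in the automorphism group of a computably categorical structure*, J. Math. Log. 20 (2020); arXiv:1905.07850.
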